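\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classical limit of a TDSCF system]
{On the classical limit of a time-dependent self-consistent field system: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the coupled Schr\"odinger equations of the time-dependent self-consistent field method, whose mixed quantum-classical and fully classical limits were obtained by Jin, Sparber and Zhou through the theory of Wigner measures. We give a short, self-contained proof of these limits. A Husimi function whose window has width $\eps^{2/3}$, in place of the usual $\eps^{1/2}$, solves Liouville's equation up to two errors which are small by Plancherel's theorem. Gronwall's lemma then takes care of the coupling. Energy conservation, pseudo-differential operators and compactness of the family of solutions are not needed. The proof covers $L^2$ data without any energy bound and decaying potentials with Lipschitz gradient, and it yields convergence uniformly on bounded time intervals.
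\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A molecule has far too many degrees of freedom for its Schr\"odinger equation to be solved directly. In practice one therefore often makes two approximations. First, the wave function is replaced by a product $\psi(x,t)\varphi(y,t)$, in which $x$ describes the light particles and $y$ the heavy ones, and each factor moves in the averaged potential of the other. This gives the {\it time-dependent self-consistent field} (TDSCF) system. Second, the heavy particles are treated by classical mechanics, which leads to the {\it Ehrenfest method}, see, e.g., \cite{BNS, Dr}.

The second step was justified for general initial states by Jin, Sparber and Zhou \cite{JSZ}. Their model has two dimensionless Planck constants, $\delta$ for $\psi$ and $\eps$ for $\varphi$. Their main result, \cite[Theorem 4.4]{JSZ}, states that the limit $\eps\to0_+$ is a Schr\"odinger equation coupled to a Liouville equation. If $\delta$ also tends to zero, one obtains two coupled Vlasov equations \cite[Theorems 5.2 and 5.4]{JSZ}. The proof is by compactness. Conservation of energy shows that $\varphi$ is $\eps$-oscillatory, and the theory of {\it Wigner measures} \cite{GMMP, LiPa} provides a limit along a sub-sequence. The Arzel\`a--Ascoli theorem gives a further sub-sequence along which the forces converge. One then passes to the limit in the pseudo-differential term of the Wigner equation, and concludes by the arguments of \cite{GMMP, LiPa}.

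Quantitative methods have been developed since then. Golse and Paul \cite{GP} compare quantum and classical states by means of optimal transport. C\'ardenas, Miller and Pavlovi\'c \cite{CMP} use such techniques to derive a closely related Vlasov--Hartree system, in which the component that becomes classical is a fermionic density matrix. A pure state, however, admits only the product coupling with a classical density. The pseudo-distance of \cite{GP} is then small only if both concentrate near one point, which excludes, for example, WKB data with a fixed amplitude. For linear equations with smooth, time-independent Hamiltonians, Cotler and Hern\'andez \cite{CH} show that the Husimi function of an arbitrary state follows the classical flow up to $O(\eps^{1/2})$ in Wasserstein distance. Their proof combines propagation estimates for localized states, symbol calculus and Kantorovich duality.

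In this article we shall prove the three theorems of \cite{JSZ} from Taylor's formula, Plancherel's theorem and Gronwall's lemma. The idea is to look at $\varphi$ through a window of width $\sigma$. The resulting non-negative phase space density solves Liouville's equation up to an error of size $\sigma^2/\eps$, caused by the potential, and the divergence of an error of size $\eps/\sigma$, caused by the kinetic energy. For the customary choice $\sigma=\eps^{1/2}$ the first bound is useless, and one has to find cancellations. For $\eps\ll\sigma\ll\eps^{1/2}$ both errors are small as they stand. The resulting estimate, Proposition \ref{prop:key}, is a cruder relative of the one in \cite{CH}, with rate $\eps^{1/3}$. Its proof is a short direct computation, and it allows the potential to depend on $t$ and on $\eps$. We can thus compare the TDSCF system directly with the limiting system, instead of extracting a limit and identifying it afterwards. The smoothness of the potential and the energy bound assumed in \cite{JSZ} turn out to be unnecessary.

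The individual tools are well known. The windowed Fourier transform is the wave packet transform of \cite{CF}, and the Taylor expansion of a potential under this transform is used by Kato, Kobayashi and Ito \cite{KKI}. Husimi functions give the positivity of Wigner measures in \cite{LiPa} and serve as approximate solutions of Liouville's equation in \cite{AFFGP}. Smoothing with different widths in position and momentum is studied in \cite{AMP}. Our treatment of the coupling follows the classical scheme for Vlasov equations \cite{BH, Do}. Finally, the gauge transformation in Remark \ref{rem:gauge} and the Duhamel argument behind \eqref{eq:duhamel} also appear in \cite{JSZ}.

The plan of the paper is as follows. Section \ref{sec:prelim} writes the TDSCF system and its limits as one fixed point problem. Section \ref{sec:husimi} contains the estimate for the Husimi function. The mixed quantum-classical limit is proved in Section \ref{sec:mixed}, and the two fully classical limits in Section \ref{sec:classical}.

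\section{The TDSCF system}\label{sec:prelim}

\subsection{Basic set-up}
Let $x\in\R^d$ and $y\in\R^n$. On the real-valued potential we assume that
\begin{equation}\label{eq:hyp}
V\in C^1(\R^{d+n}),\quad \nabla V \text{ is Lipschitz},\quad V\text{ and }\nabla V\text{ vanish at infinity}.
\end{equation}
This includes the class $V\in\mathcal S(\R^{d+n})$ of \cite{JSZ}. For $0<\eps,\delta\le1$ the TDSCF system reads
\begin{equation}\label{eq:TDSCF}
\left\{\begin{aligned}
i\delta\partial_t\psi^{\eps,\delta}&=\Big(-\frac{\delta^2}{2}\Delta_x+\Upsilon^{\eps,\delta}\Big)\psi^{\eps,\delta},
&\psi^{\eps,\delta}_{\mid t=0}&=\psi^\delta_{\rm in},\\
i\eps\partial_t\varphi^{\eps,\delta}&=\Big(-\frac{\eps^2}{2}\Delta_y+\cV^{\eps,\delta}\Big)\varphi^{\eps,\delta},
&\varphi^{\eps,\delta}_{\mid t=0}&=\varphi^\eps_{\rm in},
\end{aligned}\right.
\end{equation}
with the mean fields
\[
\Upsilon^{\eps,\delta}=\int_{\R^n}V(x,y)|\varphi^{\eps,\delta}(y,t)|^2\,dy,\qquad
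\cV^{\eps,\delta}=\int_{\R^d}V(x,y)|\psi^{\eps,\delta}(x,t)|^2\,dx .
\]
Throughout, wave functions have $L^2$ norm at most one, and initial measures are non-negative with mass at most one. Any other uniform bound on the masses reduces to this one upon multiplying $V$ by a constant.

\begin{remark}\label{rem:gauge}
In \cite{JSZ} the solutions belong to $C(\R_t;H^1)$, and the second potential contains the additional term $\vartheta(t)=\frac{\delta^2}{2}\|\nabla\psi^{\eps,\delta}(t)\|^2_{L^2}$. Multiplying $\varphi^{\eps,\delta}$ by $\exp(\frac i\eps\int_0^t\vartheta\,ds)$ removes this term. It changes neither $\psi^{\eps,\delta}$ nor the Wigner transform of $\varphi^{\eps,\delta}$. Hence our convergence results apply verbatim to the system considered there.
\end{remark}

We fix $T>0$ and a common upper bound $L$ for $|V|$, $|\nabla V|$ and $\Lip(\nabla V)$. The letter $C$ denotes constants depending only on $L,T,d,n$. Any further dependence is shown by a subscript. For functions $b$ of space, and $U$ of space and time, we write
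\[
\|b\|_{\Lip}:=\|b\|_{L^\infty}+\Lip(b),\qquad \|U\|_t:=\int_0^t\|U(\cdot,s)\|_{\Lip}\,ds ,
\]
and we equip $C^1_{\rm b}$ with the first of these norms. A real potential $U\in C([0,T];C^1_{\rm b})$ is called {\it admissible} if $|U|$, $|\nabla U|$ and $\Lip(\nabla U(\cdot,t))$ are bounded by $L$. The admissible potentials form a closed subset of $C([0,T];C^1_{\rm b})$.

\subsection{One subsystem in a given potential}
We recall two textbook facts. Let $U,\widetilde U$ be admissible potentials on $\R^n$. First, for $\eps>0$ the equation
\begin{equation}\label{eq:lin}
i\eps\partial_t\varphi=-\frac{\eps^2}{2}\Delta_y\varphi+U\varphi,\quad \varphi_{\mid t=0}=\varphi^\eps_{\rm in},
\end{equation}
has a unique solution in $C([0,T];L^2)$, given by a unitary propagator. If $\widetilde\varphi$ is the solution for $\widetilde U$, then $\varphi-\widetilde\varphi$ solves \eqref{eq:lin} with zero data and the source $(U-\widetilde U)\widetilde\varphi$. By Duhamel's formula,
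\begin{equation}\label{eq:duhamel}
\|\varphi(t)-\widetilde\varphi(t)\|_{L^2}\le\eps^{-1}\|U-\widetilde U\|_t .
\end{equation}

Second, Newton's equations $\dot y=\eta$, $\dot\eta=-\nabla U(y,t)$ define a flow $\Phi_{t,s}$, from time $s$ to time $t$, on the phase space $\R^{2n}\ni\zeta=(y,\eta)$. We write $\Phi_t=\Phi_{t,0}$ and denote its position component by $Y_t$. Since the force is bounded and Lipschitz, Gronwall's lemma gives
\begin{equation}\label{eq:flow}
\begin{gathered}
\Lip(\Phi_{t,s})\le C,\qquad |\Phi_t(\zeta)-\widetilde\Phi_t(\zeta)|\le C\|U-\widetilde U\|_t,\\
|\Phi_t(y,\eta)-(y+t\eta,\eta)|\le C,
\end{gathered}
\end{equation}
where $\widetilde\Phi$ is the flow of $\widetilde U$. The push-forward $\mu(t)$ of a measure $\mu_{\rm in}$ under $\Phi_t$ is the unique weakly continuous solution, in the sense of distributions, of
\begin{equation}\label{eq:liouville}
\partial_t\mu+\diver_y(\eta\mu)-\diver_\eta(\nabla U\mu)=0,\quad\mu_{\mid t=0}=\mu_{\rm in},
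\end{equation}
see, e.g., \cite[Theorem 5.34]{Vi}.

The mean field which the $y$-subsystem produces when it is driven by $U$ is
\[
(A^\eps U)(x,t):=\begin{cases}
\displaystyle\int_{\R^n}V(x,y)|\varphi(y,t)|^2\,dy,&\eps>0,\\[3mm]
\displaystyle\int_{\R^{2n}}V(x,Y_t(\zeta))\,\mu_{\rm in}(d\zeta),&\eps=0.
\end{cases}
\]
In the same way we define $B^\delta$, $\delta\ge0$, for the $x$-subsystem, with data $\psi^\delta_{\rm in}$ if $\delta>0$ and a measure $\nu_{\rm in}$ on $\R^d_x\times\R^d_\xi$ if $\delta=0$. Assumption \eqref{eq:hyp} is symmetric in $x$ and $y$, so whatever we prove for $A^\eps$ also holds for $B^\delta$.

\subsection{Existence of solutions}
Consider the fixed point problem
\begin{equation}\label{eq:fix}
\Upsilon^{\eps,\delta}=A^\eps\cV^{\eps,\delta},\qquad \cV^{\eps,\delta}=B^\delta\Upsilon^{\eps,\delta}.
\end{equation}
For $\eps,\delta>0$ this is the TDSCF system \eqref{eq:TDSCF}. For $\eps=0<\delta$ it is the mixed system \eqref{eq:mixed} below, and for $\eps=\delta=0$ it is the Vlasov system \eqref{eq:vlasov}.

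\begin{proposition}\label{prop:exist}
For $0\le\eps\le1$ the map $A^\eps$ preserves admissibility, and
\begin{equation}\label{eq:lip}
\|(A^\eps U-A^\eps\widetilde U)(\cdot,t)\|_{\Lip}\le C_\eps\|U-\widetilde U\|_t .
\end{equation}
For all $0\le\eps,\delta\le1$, problem \eqref{eq:fix} has exactly one admissible solution.
\end{proposition}

\begin{proof}
The values of $A^\eps U$ and of its first derivatives at $x$ are the integrals, against the position density, of the functions
\begin{equation}\label{eq:b}
b=V(x,\cdot),\quad b=\partial_{x_j}V(x,\cdot),\qquad\text{for which }\|b\|_{\Lip}\le2L .
\end{equation}
Since the mass is at most one, $A^\eps U$ inherits the bounds of $V$. It is continuous in $t$ with values in $C^1_{\rm b}$: for $\eps>0$ because $|\varphi|^2\in C([0,T];L^1)$, and for $\eps=0$ because $\int\min(1,|Y_t-Y_s|)\,d\mu_{\rm in}\to0$ as $s\to t$. For $\eps>0$, estimate \eqref{eq:lip} follows from \eqref{eq:duhamel} and $\||\varphi|^2-|\widetilde\varphi|^2\|_{L^1}\le2\|\varphi-\widetilde\varphi\|_{L^2}$. For $\eps=0$ it follows from \eqref{eq:flow}.

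Consequently, the $k$-th iterate of $(\Upsilon,\cV)\mapsto(A^\eps\cV,B^\delta\Upsilon)$ has Lipschitz constant at most $(C_{\eps,\delta}T)^k/k!$ in the norm of $C([0,T];C^1_{\rm b})$, and Banach's fixed point theorem applies.
\end{proof}

Since $T$ is arbitrary and negative times are treated alike, all three systems have unique solutions for $t\in\R$.

\section{Wigner transforms and narrow Husimi functions}\label{sec:husimi}

The $\eps$-scaled Wigner transform of $\varphi\in L^2(\R^n)$ is
\[
w^\eps[\varphi](y,\eta):=\frac1{(2\pi)^n}\int_{\R^n}\varphi\Big(y-\frac\eps2z\Big)\overline\varphi\Big(y+\frac\eps2z\Big)e^{iz\cdot\eta}\,dz .
\]
We shall use it to state the results, but never need its evolution equation. For a scalar or vector valued window $k=k(y,z)$, let
\[
\cT_k\varphi(y,\eta):=\frac1{(2\pi\eps)^{n/2}}\int_{\R^n}k(y,z)\varphi(y+z)e^{-i\eta\cdot z/\eps}\,dz .
\]
By Plancherel's theorem in $\eta$, and since $\|\varphi\|_{L^2}\le1$,
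\begin{equation}\label{eq:planch}
\|\cT_k\varphi\|^2_{L^2(\R^{2n})}=\iint|k(y,z)|^2|\varphi(y+z)|^2\,dy\,dz\le\int\sup_y|k(y,z)|^2\,dz .
\end{equation}
We define the {\it narrow Husimi function} of $\varphi$ by
\[
f^\eps[\varphi]:=|\cT_g\varphi|^2,\qquad g(z):=(\pi\sigma^2)^{-n/4}e^{-|z|^2/(2\sigma^2)},\qquad\sigma:=\eps^{2/3}.
\]
It is non-negative and has mass $\|\varphi\|^2_{L^2}\le1$. The first lemma compares it with $|\varphi|^2$ and with $w^\eps[\varphi]$.

\begin{lemma}\label{lem:static}
For every bounded Lipschitz function $b=b(y)$ and every $\chi\in\mathcal S(\R^{2n})$,
\[
\Big|\int b\,f^\eps[\varphi]\,d\zeta-\int b\,|\varphi|^2\,dy\Big|\le C\eps^{2/3}\Lip(b),\qquad
\big|\langle w^\eps[\varphi]-f^\eps[\varphi],\chi\rangle\big|\le C_\chi\eps^{2/3}.
\]
\end{lemma}

\begin{proof}
Write $f=f^\eps[\varphi]$, $w=w^\eps[\varphi]$ and $p_\beta(y)=\varphi(y-\frac\eps2\beta)\overline\varphi(y+\frac\eps2\beta)$. Plancherel's theorem and the identity $g(z-c)g(z+c)=g(z)^2e^{-|c|^2/\sigma^2}$ give
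\[
\int f(y,\eta)e^{-i\beta\cdot\eta}\,d\eta=e^{-\eps^2|\beta|^2/(4\sigma^2)}\int g(z)^2p_\beta(y+z)\,dz .
\]
The case $\beta=0$ proves the first claim, since $\int|z|g^2\,dz\le C\sigma$. The Fourier transform of $w$ is $\widehat w(\alpha,\beta)=\int p_\beta(y)e^{-i\alpha\cdot y}dy$, so that $|\widehat w|\le1$. Transforming the last display in $y$, we find
\[
\widehat f=e^{-\sigma^2|\alpha|^2/4-\eps^2|\beta|^2/(4\sigma^2)}\,\widehat w,
\qquad\text{hence}\qquad|\widehat w-\widehat f|\le\eps^{2/3}(|\alpha|^2+|\beta|^2).
\]
Integration against $|\widehat\chi|$ proves the second claim.
\end{proof}

Thus $w^\eps[\varphi^\eps_{\rm in}]$ and $f^\eps_{\rm in}:=f^\eps[\varphi^\eps_{\rm in}]$ have the same limit points in $\mathcal S'$. Since $f^\eps_{\rm in}$ is non-negative with mass at most one, such limit points exist and are non-negative measures of mass at most one. From now on $\mu_{\rm in}$ is, as in \cite{JSZ}, the initial Wigner measure. That is, we let $\eps\to0_+$ along any sequence for which
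\begin{equation}\label{eq:data}
w^\eps[\varphi^\eps_{\rm in}]\longrightarrow\mu_{\rm in}\quad\text{in }\mathcal S'(\R^{2n}).
\end{equation}
No further sub-sequence will be taken. It follows that, for every Banach space $E$ and every continuous $G:\R^{2n}\to E$ vanishing at infinity,
\begin{equation}\label{eq:vague}
\int G\,f^\eps_{\rm in}\,d\zeta\longrightarrow\int G\,d\mu_{\rm in}\quad\text{in }E .
\end{equation}
Indeed, this holds for finite sums $\sum_j\chi_j(\zeta)e_j$ with $\chi_j\in C_{\rm c}^\infty$ and $e_j\in E$, and by a partition of unity $G$ is a uniform limit of such sums.

We now come to the central estimate.

\begin{proposition}\label{prop:key}
Let $U$ and $U^0$ be admissible. Let $\varphi$ solve \eqref{eq:lin} with the potential $U$, and let $\Phi$ be the flow of $U^0$. Then, for all bounded Lipschitz functions $a$ on $\R^{2n}$ and all $t\in[0,T]$,
\[
\Big|\int a\,f^\eps[\varphi(t)]\,d\zeta-\int(a\circ\Phi_t)\,f^\eps_{\rm in}\,d\zeta\Big|
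\le C\|a\|_{\Lip}\big(\eps^{1/3}+\|U-U^0\|_t\big).
\]
\end{proposition}

\begin{proof}
Put $u=\cT_g\varphi$ and $f=|u|^2$. The substitution $z\mapsto z-y$ shows that $u$ is the pairing of $\varphi(t)$ with a Schwartz function depending smoothly on $(y,\eta)$. So $u$ is smooth in $(y,\eta)$ and $C^1$ in $t$, and
\begin{equation}\label{eq:deriv}
\eps\nabla_yu=i\eta u-\eps\cT_{\nabla g}\varphi,\qquad i\eps\nabla_\eta u=\cT_{zg}\varphi,\qquad\Delta_yu=\cT_g\Delta\varphi .
\end{equation}
By Taylor's formula, suppressing the time variable,
\[
U(y+z)=U(y)+z\cdot\nabla U(y)+R(y,z),\qquad|R(y,z)|\le\tfrac L2|z|^2 .
\]
Applying $\cT_g$ to \eqref{eq:lin} therefore gives
\[
i\eps\partial_tu=-\frac{\eps^2}2\Delta_yu+Uu+i\eps\nabla U\cdot\nabla_\eta u+\cT_{Rg}\varphi .
\]
We multiply by $2\overline u/\eps$ and take imaginary parts. The Laplacian contributes $-\diver_y\im(\overline u\,\eps\nabla_yu)$, into which we insert the first identity of \eqref{eq:deriv}. The result is
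\begin{equation}\label{eq:approx}
\partial_tf+\eta\cdot\nabla_yf-\nabla U\cdot\nabla_\eta f=\diver_yJ+S,
\end{equation}
where $J=\eps\im(\overline u\,\cT_{\nabla g}\varphi)$ and $S=\frac2\eps\im(\overline u\,\cT_{Rg}\varphi)$. By the Cauchy--Schwarz inequality and \eqref{eq:planch},
\[
\|J\|_{L^1}\le\eps\|\nabla g\|_{L^2}\le C\frac\eps\sigma,\qquad
\|S\|_{L^1}\le\frac L\eps\big\||z|^2g\big\|_{L^2}\le C\frac{\sigma^2}\eps .
\]
Both bounds equal $C\eps^{1/3}$.

Suppose first that $a$ has compact support, and let $a_s=a\circ\Phi_{t,s}$ for $0\le s\le t$. This function is Lipschitz in $(s,\zeta)$ with compact support, and $\|a_s\|_{\Lip}\le C\|a\|_{\Lip}$ by \eqref{eq:flow}. Being constant along trajectories, it satisfies $\partial_sa_s+\eta\cdot\nabla_ya_s-\nabla U^0\cdot\nabla_\eta a_s=0$ almost everywhere. Multiplying \eqref{eq:approx} by $a_s$ and integrating by parts, we obtain
\[
\Big[\int a_sf\,d\zeta\Big]_{s=0}^{s=t}
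=\int_0^t\!\!\int\Big(f\,\nabla(U^0-U)\cdot\nabla_\eta a_s-J\cdot\nabla_ya_s+Sa_s\Big)\,d\zeta\,ds .
\]
Since $\|f\|_{L^1}\le1$, the claim follows. For general $a$, apply it to $a(\zeta)\kappa(\zeta/j)$, where $\kappa\in C^\infty_{\rm c}$ and $\kappa(0)=1$, and let $j\to\infty$ by dominated convergence.
\end{proof}

\section{The mixed quantum-classical limit}\label{sec:mixed}

We now keep $\delta>0$ fixed and let $\eps\to0_+$. The limit will be the solution, provided by Proposition \ref{prop:exist}, of
\begin{equation}\label{eq:mixed}
\left\{\begin{aligned}
&i\delta\partial_t\psi^\delta=\Big(-\frac{\delta^2}2\Delta_x+\Upsilon^{0,\delta}\Big)\psi^\delta,
&&\psi^\delta_{\mid t=0}=\psi^\delta_{\rm in},\\
&\partial_t\mu^\delta+\diver_y(\eta\mu^\delta)-\diver_\eta(\nabla_y\cV^{0,\delta}\mu^\delta)=0,
&&\mu^\delta_{\mid t=0}=\mu_{\rm in},
\end{aligned}\right.
\end{equation}
where
\[
\Upsilon^{0,\delta}=\int_{\R^{2n}}V(x,y)\,\mu^\delta(dy,d\eta,t),\qquad
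\cV^{0,\delta}=\int_{\R^d}V(x,y)|\psi^\delta(x,t)|^2\,dx .
\]
The constant obtained in \eqref{eq:lip} blows up as $\eps\to0_+$. The next proposition is the substitute for that estimate.

\begin{proposition}\label{prop:response}
Assume \eqref{eq:hyp} and \eqref{eq:data}. Fix an admissible $U^0$, and let $\mu$ solve \eqref{eq:liouville} with the potential $U^0$. Let $U$ be admissible and let $\varphi$ solve \eqref{eq:lin}. Then, for $t\in[0,T]$ and $\chi\in\mathcal S(\R^{2n})$,
\begin{align}
\|A^\eps U-A^0U^0\|_t&\le C\int_0^t\|U-U^0\|_s\,ds+o(1),\label{eq:resp1}\\
\big|\langle w^\eps[\varphi(t)]-\mu(t),\chi\rangle\big|&\le C_\chi\|U-U^0\|_T+o(1),\label{eq:resp2}
\end{align}
where $o(1)\to0$ as $\eps\to0_+$, uniformly in $t$ and $U$.
\end{proposition}

\begin{proof}
Let $\Phi_t$ be the flow of $U^0$, with position component $Y_t$. Let $G(\zeta)$ be the function $(x,t)\mapsto V(x,Y_t(\zeta))$, so that $A^0U^0=\int G\,d\mu_{\rm in}$. Lemma \ref{lem:static} and Proposition \ref{prop:key}, applied to the functions $a(y,\eta)=b(y)$ from \eqref{eq:b}, give
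\[
\Big\|A^\eps U-\int G\,f^\eps_{\rm in}\,d\zeta\Big\|_t\le C\eps^{1/3}+C\int_0^t\|U-U^0\|_s\,ds .
\]
So \eqref{eq:resp1} follows from \eqref{eq:vague}, for the space $E=L^1(0,T;C^1_{\rm b}(\R^d))$ with norm $\|\cdot\|_T$, once we know that $G:\R^{2n}\to E$ is continuous and vanishes at infinity.

By \eqref{eq:hyp}, the map $y\mapsto V(\cdot,y)\in C^1_{\rm b}$ is bounded, Lipschitz and vanishes at infinity. Hence $G$ is Lipschitz, and it suffices to show that the time which $Y_t(\zeta)$ spends in a given ball tends to zero as $|\zeta|\to\infty$. By \eqref{eq:flow} we may replace $Y_t(\zeta)$ by $y+t\eta$, if we enlarge the ball. The set $\{t\in[0,T]:|y+t\eta|\le r\}$ has length at most $2r/|\eta|$, and it is empty if $|y|>r+T|\eta|$. This proves \eqref{eq:resp1}.

Likewise, Lemma \ref{lem:static} and Proposition \ref{prop:key} with $a=\chi$ give
\[
\Big|\langle w^\eps[\varphi(t)],\chi\rangle-\int(\chi\circ\Phi_t)f^\eps_{\rm in}\,d\zeta\Big|\le C_\chi\big(\eps^{1/3}+\|U-U^0\|_T\big).
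\]
The map sending $\zeta$ to the function $t\mapsto\chi(\Phi_t(\zeta))$ is continuous into $E=C([0,T])$ and vanishes at infinity, by \eqref{eq:flow}. Thus \eqref{eq:vague} yields \eqref{eq:resp2}.
\end{proof}

The main result is now a consequence of Gronwall's lemma.

\begin{theorem}\label{thm:mixed}
Let $V$ satisfy \eqref{eq:hyp} and fix $\delta>0$. Let $(\psi^{\eps,\delta},\varphi^{\eps,\delta})$ solve \eqref{eq:TDSCF}, with $L^2$ initial data of uniformly bounded mass which satisfy \eqref{eq:data}. Let $\psi^\delta\in C(\R_t;L^2(\R^d))$ and $\mu^\delta\in C(\R_t;\mathcal M^+(\R^{2n}))$ be the unique solution of \eqref{eq:mixed}. Then, for every $T>0$ and $\chi\in\mathcal S(\R^{2n})$, as $\eps\to0_+$,
\[
\sup_{t\in[0,T]}\|\psi^{\eps,\delta}(t)-\psi^\delta(t)\|_{L^2}\to0,\qquad
\sup_{t\in[0,T]}\big|\langle w^\eps[\varphi^{\eps,\delta}(t)]-\mu^\delta(t),\chi\rangle\big|\to0 .
\]
In particular, $w^\eps[\varphi^{\eps,\delta}]\to\mu^\delta$ in $L^\infty([0,T];\mathcal S'(\R^{2n}))$ weak$^\ast$.
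\end{theorem}

\begin{proof}
Let $D(t)=\|\Upsilon^{\eps,\delta}-\Upsilon^{0,\delta}\|_t+\|\cV^{\eps,\delta}-\cV^{0,\delta}\|_t$. By \eqref{eq:fix},
\[
D(t)=\|A^\eps\cV^{\eps,\delta}-A^0\cV^{0,\delta}\|_t+\|B^\delta\Upsilon^{\eps,\delta}-B^\delta\Upsilon^{0,\delta}\|_t .
\]
We bound the first term by \eqref{eq:resp1}, with $U^0=\cV^{0,\delta}$, and the second by \eqref{eq:lip} for $B^\delta$. This gives
\[
D(t)\le C_\delta\int_0^tD(s)\,ds+o(1),
\]
and hence $D(T)\to0$. The two assertions follow from \eqref{eq:duhamel} for the $x$-subsystem and from \eqref{eq:resp2}.
\end{proof}

In view of Remark \ref{rem:gauge}, this contains \cite[Theorem 4.4]{JSZ}.

\begin{remark}\label{rem:Cb}
An extension to $V\in C^2_{\rm b}$ is suggested in \cite[Remark 2.1]{JSZ}. We used the decay of $V$ only to make $G$ vanish at infinity. Suppose that no mass is lost initially, i.e., $\|\varphi^\eps_{\rm in}\|_{L^2}^2\to\mu_{\rm in}(\R^{2n})$. Then the sequence $f^\eps_{\rm in}$ is tight, and \eqref{eq:vague} holds for all bounded continuous $G$. In this case Theorem \ref{thm:mixed} holds for every bounded $V$ with bounded Lipschitz gradient. Some such condition is needed. For $V\equiv1$ and normalized data which are translated to infinity as $\eps\to0_+$, one has $\mu_{\rm in}=0$ and $\psi^{\eps,\delta}=e^{-it/\delta}\psi^\delta$.
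\end{remark}

\begin{remark}
If \eqref{eq:mixed} is started from $f^\eps_{\rm in}$ in place of $\mu_{\rm in}$, then \eqref{eq:vague} is not needed, and the term $o(1)$ in \eqref{eq:resp1} is at most $C\eps^{1/3}$. The same proof then gives $\sup_{[0,T]}\|\psi^{\eps,\delta}-\psi^\delta\|_{L^2}\le C_\delta\eps^{1/3}$, uniformly over all data of mass at most one. We do not claim that this exponent is optimal.
\end{remark}

\subsection{The Ehrenfest equations}
Suppose that $\mu_{\rm in}$ is the Dirac mass at $(y_0,\eta_0)$, as happens for coherent states. By construction, $\mu^\delta(t)$ is then the Dirac mass at $(y(t),\dot y(t))=\Phi_t(y_0,\eta_0)$, where $\Phi$ is the flow of $\cV^{0,\delta}$. So \eqref{eq:mixed} reduces to
\[
i\delta\partial_t\psi^\delta=\Big(-\frac{\delta^2}2\Delta_x+V(x,y(t))\Big)\psi^\delta,\qquad
\ddot y(t)=-\int_{\R^d}\nabla_yV(x,y(t))|\psi^\delta(x,t)|^2\,dx ,
\]
and we recover the derivation of the Ehrenfest method given in \cite[Section 4.1]{JSZ}.

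\section{The fully classical limit}\label{sec:classical}

Finally, we also let $\delta\to0_+$, along any sequence for which
\begin{equation}\label{eq:data2}
w^\delta[\psi^\delta_{\rm in}]\longrightarrow\nu_{\rm in}\quad\text{in }\mathcal S'(\R^{2d}).
\end{equation}
Then Proposition \ref{prop:response} is available for $B^\delta$ as well. Let $(\nu,\mu)$ be the solution, provided by Proposition \ref{prop:exist}, of
\begin{equation}\label{eq:vlasov}
\left\{\begin{aligned}
&\partial_t\nu+\diver_x(\xi\nu)-\diver_\xi(\nabla_x\Upsilon^{0,0}\nu)=0,&&\nu_{\mid t=0}=\nu_{\rm in},\\
&\partial_t\mu+\diver_y(\eta\mu)-\diver_\eta(\nabla_y\cV^{0,0}\mu)=0,&&\mu_{\mid t=0}=\mu_{\rm in},
\end{aligned}\right.
\end{equation}
where $\Upsilon^{0,0}=\int V(x,y)\,\mu(dy,d\eta,t)$ and $\cV^{0,0}=\int V(x,y)\,\nu(dx,d\xi,t)$. The quantity to be estimated is now
\begin{equation}\label{eq:D}
\begin{aligned}
D(t):={}&\|\Upsilon^{\eps,\delta}-\Upsilon^{0,0}\|_t+\|\cV^{\eps,\delta}-\cV^{0,0}\|_t\\
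={}&\|A^\eps\cV^{\eps,\delta}-A^0\cV^{0,0}\|_t+\|B^\delta\Upsilon^{\eps,\delta}-B^0\Upsilon^{0,0}\|_t .
\end{aligned}
\end{equation}

\subsection{The iterated limit}
We start from the mixed system, that is, from $\eps=0$. The following result contains \cite[Theorem 5.2]{JSZ}.

\begin{theorem}
Assume \eqref{eq:hyp} and \eqref{eq:data2}, and let $(\psi^\delta,\mu^\delta)$ solve \eqref{eq:mixed}. Then, as $\delta\to0_+$,
\[
w^\delta[\psi^\delta(t)]\to\nu(t)\ \text{ in }\mathcal S'(\R^{2d}),\qquad
\mu^\delta(t)\to\mu(t)\ \text{ in }\mathcal M^+(\R^{2n})\ \text{weak}^\ast,
\]
uniformly in $t\in[0,T]$, for every $T>0$.
\end{theorem}

\begin{proof}
Take $\eps=0$ in \eqref{eq:D}. Bound the first term by \eqref{eq:lip} for $A^0$, and the second by \eqref{eq:resp1} for $B^\delta$. Then $D(t)\le C\int_0^tD\,ds+o(1)$, so that $D(T)\to0$. The first assertion follows from \eqref{eq:resp2} for the $x$-subsystem. By \eqref{eq:flow}, we have $|\langle\mu^\delta(t)-\mu(t),a\rangle|\le C\Lip(a)D(T)$ for all bounded Lipschitz $a$. Every function in $C_0(\R^{2n})$ is a uniform limit of such functions, which proves the second assertion.
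\end{proof}

\subsection{The simultaneous limit}
No relation between the two parameters is required here. The case $\eps=\delta$ of the last result contains \cite[Theorem 5.4]{JSZ}.

\begin{theorem}
Assume \eqref{eq:hyp}, \eqref{eq:data} and \eqref{eq:data2}, and let $(\psi^{\eps,\delta},\varphi^{\eps,\delta})$ solve \eqref{eq:TDSCF}. Then, as $\eps,\delta\to0_+$,
\[
w^\delta[\psi^{\eps,\delta}(t)]\to\nu(t)\ \text{ in }\mathcal S'(\R^{2d}),\qquad
w^\eps[\varphi^{\eps,\delta}(t)]\to\mu(t)\ \text{ in }\mathcal S'(\R^{2n}),
\]
uniformly in $t\in[0,T]$, for every $T>0$.
\end{theorem}

\begin{proof}
Bound both terms in \eqref{eq:D} by \eqref{eq:resp1}. Again $D(t)\le C\int_0^tD\,ds+o(1)$, so that $D(T)\to0$. Now apply \eqref{eq:resp2} to each subsystem.
\end{proof}

\end{document}
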